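\documentclass[letterpaper]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage[mathscr]{euscript}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title[Pure States of Ferroelectric Six-Vertex Models]{A Short Proof of Nonexistence and Uniqueness for Ferroelectric Six-Vertex Pure States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Aggarwal's theorem that a ferroelectric six-vertex model has no pure state with slope in the lens-shaped region $\mathfrak{H}$ of Bukman--Shore, and exactly one with any given slope on $\partial \mathfrak{H}$. The original proof relies on the convergence of local statistics for the stochastic six-vertex model. We replace this input by an entropy inequality, applied once to the state and once to its rotation by $\pi$.
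\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Preface}

A pure state of a lattice model is a Gibbs measure that is invariant and ergodic under translations. In a planar dimer model, each slope in the interior of the allowed range carries exactly one pure state \cite{S}, whose correlations can be computed \cite{KOS}. The six-vertex model with weights $a_1, a_2, b_1, b_2, c_1, c_2 > 0$ behaves differently in its \emph{ferroelectric phase}, where
\begin{equation*}
\Delta = \frac{a_1 a_2 + b_1 b_2 - c_1 c_2}{2 \sqrt{a_1 a_2 b_1 b_2}} > 1.
\end{equation*}
In 1995, Bukman--Shore \cite{BS} predicted that the slopes in an open region $\mathfrak{H}$, bounded by two hyperbolas, then carry no pure state at all. Aggarwal constructed Gibbs measures with slopes on $\partial \mathfrak{H}$ in \cite{A18}. In \cite{A22} he proved the prediction, and showed that these measures are the only pure states with their slopes. The purpose of this paper is to give an elementary proof of that theorem.

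The argument of \cite{A22} begins by passing to the stochastic weights of Gwa--Spohn \cite{GS} (see also \cite{BCG}), and then has two steps. One shows that a pure state with slope in the appropriate half of $\overline{\mathfrak{H}}$ has partition function at least $e^{-o(N^2)}$ on an $N \times N$ square. The other identifies the pure states obeying such a bound. The identification uses the local statistics theorem of \cite{A20}, which in turn requires a hydrodynamic limit and a classification of stationary measures by couplings (the latter was extended in \cite{L}). Ergodicity of the measures from \cite{A18} is obtained from a further coupling estimate of \cite{A20}.

We keep the change of weights and the division into two steps. The main difference lies in the identification (Proposition \ref{rigidity}). By subadditivity of entropy, a measure of zero free energy is generated \emph{exactly} by the stochastic sampling rule, in every finite square. The same holds for its rotation by $\pi$. Comparing these two descriptions on ensembles with at most one turn shows that exchanging a vertical and a horizontal entering arrow changes probabilities by a fixed factor. This forces the entering arrows to be independent, which determines the measure. Ergodicity follows from the same proposition in a few lines.

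For the partition function bound (Proposition \ref{bound}) we use the idea from Section 4.1 of \cite{A22} of deleting blocks of paths from a stationary sample. We write this deletion, together with the adjustment to prescribed boundary data, as a single formula for height functions. The chain rule for entropy then replaces the regularity, coupling, and extension lemmas of \cite{A22}.

The techniques have other precedents. Goldstein--Kuik--Lebowitz--Maes \cite{GKLM} showed that the translation-invariant space-time Gibbs measures of a probabilistic cellular automaton with positive transition probabilities are its stationary trajectories, and Lemma \ref{markov} is a version of this principle. The use of entropy to identify stationary measures goes back to Holley \cite{H}; see \cite{DLR} for its combination with time reversal, and \cite{KL} for the role of exchangeability in conservative systems. Truncating a height function to fit boundary values is standard in variational principles \cite{CKP,S}. None of these works is needed below. We use only Birkhoff's ergodic theorem, basic probability, and the properties of Shannon entropy recalled in Section \ref{Flat}.

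\subsection{Ensembles and Gibbs Measures}

A \emph{six-vertex ensemble} $\cE$ on $\Lambda \subseteq \Z^2$ assigns $0$ or $1$ to each edge with an endpoint in $\Lambda$. We regard an edge with value $1$ as carrying an arrow that points north or east. The values $i_1 (v), j_1 (v), i_2 (v), j_2 (v)$ on the edges south, west, north, and east of any $v \in \Lambda$ must satisfy the conservation law $i_1 + j_1 = i_2 + j_2$. The quadruple $\cE_v = (i_1, j_1; i_2, j_2)$ then has one of six types, which we name by their weights:
\begin{equation*}
\begin{aligned}
& w (0, 0; 0, 0) = a_1; \qquad && w (1, 0; 1, 0) = b_1; \qquad && w (1, 0; 0, 1) = c_1; \\
& w (1, 1; 1, 1) = a_2; && w (0, 1; 0, 1) = b_2; && w (0, 1; 1, 0) = c_2.
\end{aligned}
\end{equation*}
We write $\cE_{\Lambda'}$ for the restriction of $\cE$ to $\Lambda' \subseteq \Lambda$. If $\Lambda$ is finite, we set $w(\cE) = \prod_{v \in \Lambda} w (\cE_v)$, and we call the values on the edges with exactly one endpoint in $\Lambda$ the \emph{boundary data}. For a rectangle, these consist of \emph{entrance data} on the south and west sides and \emph{exit data} on the north and east sides. Throughout, $\Lambda_N = \{ 1, \ldots, N \}^2$.

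A probability measure $\mu$ on ensembles on $\Z^2$ is a \emph{Gibbs measure} if the following holds for every finite $\Lambda$. Given all edges that do not have both endpoints in $\Lambda$, the law of $\cE_{\Lambda}$ is proportional to $w$ on the ensembles with the given boundary data. The total weight $Z$ of these ensembles is the \emph{partition function}. It suffices to check this property for squares, since it passes to subsets by further conditioning.

The \emph{slope} of a translation-invariant measure $\mu$ is $(s, t) = \big( \EE_{\mu} [i_1 (v)], \EE_{\mu} [j_1 (v)] \big)$. Such a measure is \emph{ergodic} if all translation-invariant events have probability $0$ or $1$. A \emph{pure state} is an ergodic Gibbs measure.

\subsection{Results}

Set $r = \sqrt{a_1 a_2 / (b_1 b_2)}$, and define
\begin{align*}
\mathfrak{h} (x, y) & = 2xy \sqrt{\Delta^2 - 1} - \big( r - \Delta + \sqrt{\Delta^2 - 1} \big) x + \big( r - \Delta - \sqrt{\Delta^2 - 1} \big) y; \\
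\mathfrak{H} & = \big\{ (s, t) \in (0, 1)^2 : \mathfrak{h} (s, t) < 0 \text{ and } \mathfrak{h} (t, s) < 0 \big\}.
\end{align*}
The following is the main theorem of \cite{A22}.

\begin{thm}
\label{main}
Suppose that $a_1, a_2, b_1, b_2, c_1, c_2 > 0$ satisfy $a_1 a_2 > b_1 b_2$ and $\Delta > 1$. Then the six-vertex model with these weights has
\begin{enumerate}
\item no pure state of slope $(s, t)$, if $(s, t) \in \mathfrak{H}$;
\item exactly one pure state of slope $(s, t)$, if $(s, t) \in \partial \mathfrak{H}$.
\end{enumerate}
\end{thm}

Section \ref{Preliminaries} contains preliminaries. In Section \ref{Zero} we deduce Theorem \ref{main} from Propositions \ref{rigidity} and \ref{bound}, and we prove the former. The latter is proved in Section \ref{Partition}.

\section{Preliminaries}
\label{Preliminaries}

The material in this section is known (see \cite[Appendix A]{A18} and \cite[Sections 2 and 3.1]{A22}). We include the proofs, which are short.

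\subsection{Reduction to Stochastic Weights}

\begin{lem}
\label{gauge}
The set of Gibbs measures depends on the weights only through the ratios $a_1 a_2 : b_1 b_2 : c_1 c_2$.
\end{lem}

\begin{proof}
Consider an ensemble on a square $\Lambda$. Let $\# a_1$ be its number of vertices of type $a_1$, let $\# a = \# a_1 + \# a_2$, and similarly for the other types. Checking the six cases gives
\begin{equation}
\label{counts}
\# a_2 - \# a_1 = \sum_{\Lambda} (i_1 + j_1 - 1); \qquad \# b_1 - \# b_2 = \sum_{\Lambda} (i_1 - j_2); \qquad \# c_1 - \# c_2 = \sum_{\Lambda} (i_1 - i_2).
\end{equation}
By conservation, the boundary data determine the number of arrows passing from each row to the next, and from each column to the next. So they determine the three sums in \eqref{counts}. Up to a factor depending only on the boundary data, the weight of the ensemble is therefore $(a_1 a_2)^{\# a / 2} (b_1 b_2)^{\# b / 2} (c_1 c_2)^{\# c / 2}$. Since $\# a + \# b + \# c = |\Lambda|$, the lemma follows.
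\end{proof}

Let $B_1 = r^{-1} (\Delta - \sqrt{\Delta^2 - 1})$ and $B_2 = r^{-1} (\Delta + \sqrt{\Delta^2 - 1})$. Then
\begin{equation*}
B_1 B_2 = \frac{b_1 b_2}{a_1 a_2} < 1; \qquad (1 - B_1) (1 - B_2) = \frac{c_1 c_2}{a_1 a_2} > 0,
\end{equation*}
so $0 < B_1 < B_2 < 1$. By Lemma \ref{gauge}, we may assume from now on that
\begin{equation}
\label{stochastic}
(a_1, a_2, b_1, b_2, c_1, c_2) = (1, 1, B_1, B_2, 1 - B_1, 1 - B_2).
\end{equation}
Define
\begin{equation*}
\kappa = \frac{1 - B_1}{1 - B_2} > 1; \qquad \varphi (z) = \frac{\kappa z}{1 - z + \kappa z}.
\end{equation*}
The function $\varphi$ is an increasing bijection of $[0, 1]$, with $\varphi (z) > z$ on $(0, 1)$. Since
\begin{equation*}
r^{-1} \mathfrak{h} (s, t) = (1 - B_2) t (1 - s) - (1 - B_1) s (1 - t),
\end{equation*}
the sign of $\mathfrak{h} (s, t)$ is that of $t - \varphi (s)$. Hence, for $0 \le s \le t \le 1$,
\begin{equation}
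\label{lens}
(s, t) \in \mathfrak{H} \iff t < \varphi (s); \qquad (s, t) \in \partial \mathfrak{H} \iff t = \varphi (s).
\end{equation}

\subsection{Stationary Measures}
\label{Stationary}

The weights \eqref{stochastic} satisfy $\sum_{i_2, j_2} w (i_1, j_1; i_2, j_2) = 1$. This gives a way to sample an ensemble on a rectangle from its entrance data. Visit the vertices in any order in which each comes after its south and west neighbors, and at each one choose $(i_2, j_2)$ with probability $w (i_1, j_1; i_2, j_2)$. Every ensemble $\cG$ with the given entrance data is produced with probability $w (\cG)$. In particular, the weights of these ensembles sum to $1$.

\begin{lem}
\label{stationary}
For each $\rho \in [0, 1]$, there is a translation-invariant Gibbs measure $\mu (\rho)$ with the following marginal on every rectangle. The entrance data are independent, with mean $\rho$ on vertical edges and mean $\varphi (\rho)$ on horizontal ones. Given them, the ensemble has law $w$.
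\end{lem}

\begin{proof}
Let $P_{\Lambda}$ be the law just described on a rectangle $\Lambda$. We have
\begin{equation*}
\rho \big( 1 - \varphi (\rho) \big) (1 - B_1) = (1 - \rho) \varphi (\rho) (1 - B_2).
\end{equation*}
So, if $i_1$ and $j_1$ are independent with means $\rho$ and $\varphi (\rho)$, then the transitions $(1, 0) \to (0, 1)$ and $(0, 1) \to (1, 0)$ are equally likely, and $(i_2, j_2)$ has the same law as $(i_1, j_1)$. By induction, at every stage of the sampling, the edges that have been assigned but not yet used as inputs are independent with these means.

Given a rectangle $\Lambda' \subseteq \Lambda$ with southwest corner $z$, visit first the vertices outside $z + \Z_{\ge 0}^2$, and next those of $\Lambda'$. This shows that $P_{\Lambda}$ restricts to $P_{\Lambda'}$. Kolmogorov's theorem then yields a translation-invariant measure $\mu (\rho)$ with marginals $P_{\Lambda}$. Since $P_{\Lambda} [\cG]$ is $w (\cG)$ times a function of the entrance data, $P_{\Lambda}$ has the Gibbs property on subsets of $\Lambda$. By martingale convergence as $\Lambda \uparrow \Z^2$, so does $\mu (\rho)$.
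\end{proof}

\subsection{Flatness and Entropy}
\label{Flat}

For $x, y \ge 1$, let $\sigma_x = i_1 (x, 1)$ and $\tau_y = j_1 (1, y)$. The entrance data of $\Lambda_n$ are then $(\sigma_1, \ldots, \sigma_n; \tau_1, \ldots, \tau_n)$. We call a translation-invariant measure \emph{flat with slope $(s, t)$} if, almost surely,
\begin{equation}
\label{lln}
\lim_{n \to \infty} \frac{1}{n} \sum_{x = 1}^n \sigma_x = s; \qquad \lim_{n \to \infty} \frac{1}{n} \sum_{y = 1}^n \tau_y = t.
\end{equation}
By the law of large numbers, $\mu (\rho)$ is flat with slope $\big( \rho, \varphi (\rho) \big)$.

\begin{lem}
\label{flat}
Every ergodic measure is flat.
\end{lem}

\begin{proof}
By Birkhoff's theorem, the first limit in \eqref{lln} exists almost surely. It is unchanged by horizontal shifts. It is also unchanged by vertical ones, because $\sum_{x = 1}^n i_1 (x, 1)$ and $\sum_{x = 1}^n i_1 (x, 2)$ differ by at most $1$. It is therefore almost surely equal to its mean $s$. The second limit is treated in the same way.
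\end{proof}

We write $H(X)$ for the Shannon entropy of a random variable $X$ with values in a finite set $S$. We will use the chain rule, the fact that conditioning cannot increase entropy, and the following case of Jensen's inequality. For any $w : S \to (0, \infty)$,
\begin{equation}
\label{jensen}
H(X) + \EE \big[ \log w (X) \big] \le \log \sum_{x \in S} w (x),
\end{equation}
with equality if and only if the law of $X$ is proportional to $w$.

\section{Measures of Zero Free Energy}
\label{Zero}

\subsection{Proof of Theorem \ref{main}}

\begin{definition}
For a translation-invariant measure $\mu$, let
\begin{equation*}
F_N (\mu) = - H (\cE_{\Lambda_N}) - \EE_{\mu} \big[ \log w (\cE_{\Lambda_N}) \big] = \sum_{\cG} \PP_{\mu} [\cE_{\Lambda_N} = \cG] \log \frac{\PP_{\mu} [\cE_{\Lambda_N} = \cG]}{w (\cG)}.
\end{equation*}
We say that $\mu$ has \emph{zero free energy} if $\limsup_{N \to \infty} N^{-2} F_N (\mu) \le 0$.
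\end{definition}

The theorem rests on two propositions. The first does not assume the Gibbs property.

\begin{prop}
\label{rigidity}
If $\mu$ is flat with slope $(s, t)$ and has zero free energy, then $t = \varphi (s)$ and $\mu = \mu (s)$.
\end{prop}

\begin{prop}
\label{bound}
If $\mu$ is a Gibbs measure that is flat with slope $(s, t)$, where $0 < s \le t \le \varphi (s) < 1$, then $\mu$ has zero free energy.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} Assuming Propositions \ref{rigidity} and \ref{bound}]
Let $(s, t) \in \overline{\mathfrak{H}}$. Reflection in the line $y = x$ exchanges $b_1$ with $b_2$ and $c_1$ with $c_2$. By Lemma \ref{gauge}, it maps the pure states of slope $(s, t)$ bijectively to those of slope $(t, s)$. So, by \eqref{lens}, we may assume that $s \le t \le \varphi (s)$.

Let $\mu$ be a pure state of slope $(s, t)$. If $s \in \{ 0, 1 \}$, then $t = s = \varphi (s)$ and every edge almost surely has value $s$, so $\mu = \mu (s)$. Otherwise, Lemma \ref{flat} and the two propositions again give $t = \varphi (s)$ and $\mu = \mu (s)$. By \eqref{lens}, this proves nonexistence in $\mathfrak{H}$ and uniqueness on $\partial \mathfrak{H}$.

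For existence, it remains to show that $\mu (s)$ is ergodic. Let $\cA$ be a translation-invariant event with probability $m > 0$ under $\mu (s)$, and let $\nu$ be $\mu (s)$ conditioned on $\cA$. Then $\nu$ is translation-invariant, and it inherits \eqref{lln} from $\mu (s)$. Moreover, Lemma \ref{stationary} gives $\PP_{\nu} [\cE_{\Lambda_N} = \cG] \le m^{-1} w (\cG)$, so $F_N (\nu) \le \log m^{-1}$ for all $N$. Proposition \ref{rigidity} yields $\nu = \mu (s)$, and hence $m = \PP_{\nu} [\cA] = 1$.
\end{proof}

\subsection{The Markov Property}

\begin{lem}
\label{markov}
Suppose that $\mu$ has zero free energy. Fix $n \ge 1$, and let $p$ be the law under $\mu$ of the entrance data of $\Lambda_n$. Then, for every ensemble $\cG$ on $\Lambda_n$ with entrance data $\bu$,
\begin{equation}
\label{forward}
\PP_{\mu} [\cE_{\Lambda_n} = \cG] = p (\bu) w (\cG).
\end{equation}
\end{lem}

\begin{proof}
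For a square $\Lambda$, write $\bu (\Lambda)$ for the entrance data of $\cE_{\Lambda}$, and set
\begin{equation*}
R = - H \big( \cE_{\Lambda_n} \mid \bu (\Lambda_n) \big) - \EE_{\mu} \big[ \log w (\cE_{\Lambda_n}) \big].
\end{equation*}
The weights of the ensembles with given entrance data sum to $1$. So \eqref{jensen}, applied conditionally on $\bu (\Lambda_n)$, shows that $R \ge 0$, with equality only if \eqref{forward} holds for all $\cG$.

Cut $\Lambda_{kn}$ into translates $\Omega_1, \ldots, \Omega_{k^2}$ of $\Lambda_n$, listed row by row from the southwest. Then $\bu (\Omega_m)$ is determined by $\bu (\Lambda_{kn})$ and $\cE_{\Omega_1}, \ldots, \cE_{\Omega_{m - 1}}$. The chain rule and translation invariance therefore give
\begin{equation*}
H (\cE_{\Lambda_{kn}}) \le H \big( \bu (\Lambda_{kn}) \big) + \sum_{m = 1}^{k^2} H \big( \cE_{\Omega_m} \mid \bu (\Omega_m) \big) \le 2kn \log 2 + k^2 H \big( \cE_{\Lambda_n} \mid \bu (\Lambda_n) \big).
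\end{equation*}
Since $\log w$ is additive over the $\Omega_m$, we obtain $k^2 R \le F_{kn} (\mu) + 2kn \log 2$. Dividing by $k^2$ and letting $k \to \infty$ gives $R = 0$.
\end{proof}

\subsection{Proof of Proposition \ref{rigidity}}

Applying Lemma \ref{markov} in two opposite directions gives the following exchange relation.

\begin{lem}
\label{exchange}
Suppose that $\mu$ has zero free energy. Let $x, y \ge 1$, and let $\cA$ be an event that depends on finitely many of the variables $\sigma_1, \tau_1, \sigma_2, \tau_2, \ldots$, but not on $\sigma_x$ or $\tau_y$. Then
\begin{equation}
\label{swap}
\PP_{\mu} [\cA, \, \sigma_x = 0, \, \tau_y = 1] = \kappa \, \PP_{\mu} [\cA, \, \sigma_x = 1, \, \tau_y = 0].
\end{equation}
\end{lem}

\begin{proof}
Take $n$ so large that all variables involved belong to the entrance data of $\Lambda_n$. Let $p$ and $q$ be the laws of its entrance and exit data. We view both as measures on $\{ 0, 1 \}^n \times \{ 0, 1 \}^n$, with one coordinate for each column and one for each row.

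Let $\mu^*$ be the image of $\mu$ under rotation by $\pi$ about the center of $\Lambda_n$. By translation invariance, $\mu^*$ does not depend on $n$. The rotation turns $(i_1, j_1; i_2, j_2)$ into $(i_2, j_2; i_1, j_1)$, so it exchanges the types $c_1$ and $c_2$ and fixes the other four. It therefore multiplies the weight of an ensemble by $\kappa^{\# c_2 - \# c_1}$. This exponent has mean zero, by \eqref{counts} and translation invariance. Hence $F_N (\mu^*) = F_N (\mu)$ for all $N$, and Lemma \ref{markov} applies to $\mu^*$ too.

The rotation also exchanges entrance and exit data. So, for any ensemble $\cG$ on $\Lambda_n$ with entrance data $\bu$ and exit data $\bv$,
\begin{equation}
\label{both}
p (\bu) w (\cG) = \PP_{\mu} [\cE_{\Lambda_n} = \cG] = q (\bv) \kappa^{\# c_2 - \# c_1} w (\cG).
\end{equation}

We use \eqref{both} for two kinds of ensembles. First, given any $\bu$, continue each entering arrow straight across the square. Then $\bv = \bu$ and $\# c_1 = \# c_2 = 0$. This shows that $p = q$.

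Second, suppose that $\bu$ has $(\sigma_x, \tau_y) = (1, 0)$, and let $\bu'$ be obtained by changing this pair to $(0, 1)$. Continue all arrows straight, except that the one in column $x$ turns east at $(x, y)$ and then follows row $y$. Now $\bv = \bu'$, $\# c_1 = 1$, and $\# c_2 = 0$. Hence $p (\bu') = q (\bu') = \kappa p (\bu)$. Summing over those $\bu$ that lie in $\cA$ gives \eqref{swap}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigidity}]
Fix $y$, and fix an event $\cA$ depending on finitely many of the variables $\sigma_1, \tau_1, \sigma_2, \tau_2, \ldots$ other than $\tau_y$. Then \eqref{swap} holds for all large $x$. Averaging it over $x$, and using \eqref{lln} with bounded convergence, we get
\begin{equation*}
(1 - s) \, \PP_{\mu} [\cA, \, \tau_y = 1] = \kappa s \, \PP_{\mu} [\cA, \, \tau_y = 0]; \qquad \text{that is,} \qquad \PP_{\mu} [\cA, \, \tau_y = 1] = \varphi (s) \, \PP_{\mu} [\cA].
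\end{equation*}
So $\tau_y$ is independent of all the other variables, and its mean $t$ equals $\varphi (s)$. In the same way, fixing $x$ and averaging over $y$ gives $t \, \PP_{\mu} [\cA, \, \sigma_x = 0] = \kappa (1 - t) \, \PP_{\mu} [\cA, \, \sigma_x = 1]$ whenever $\cA$ does not involve $\sigma_x$. So $\sigma_x$, whose mean is $s$, is also independent of all the others.

Thus the entrance data of $\Lambda_n$ have the same law under $\mu$ and $\mu (s)$. By \eqref{forward}, the two measures agree on every $\Lambda_n$. Both are translation-invariant, so they are equal.
\end{proof}

\section{The Partition Function Bound}
\label{Partition}

In this section we prove Proposition \ref{bound}, so we fix $\mu$ and $(s, t)$ as in its statement. We will construct a random ensemble on $\Lambda_N$ that has the boundary data of a sample from $\mu$, and that follows the sampling rule of Section \ref{Stationary} at all but $o(N^2)$ vertices on average.

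\subsection{Height Functions}

Label each face of $\Z^2$ by its southwest corner, so that the faces touching $\Lambda_N$ form the square $Q = \{ 0, \ldots, N \}^2$. A \emph{height function} is a map $Q \to \Z$ that increases by $0$ or $1$ with each step east or south. Its increments across the edges form an ensemble on $\Lambda_N$, and every ensemble arises in this way from a height function that is unique up to an additive constant. The values on the perimeter of $Q$ determine the boundary data. Maxima and minima of height functions are height functions.

Let $h$ be the height function of a sample from $\mu$, with $h (0, 0) = 0$, and let $\ell (x, y) = sx - ty$. Since $h (x, y) = \sum_{k = 1}^x i_1 (k, 1) - \sum_{k = 1}^y j_1 (x + 1, k)$, flatness, bounded convergence, and translation invariance give
\begin{equation}
\label{hflat}
\max_{z \in Q} \EE \big| h (z) - \ell (z) \big| = o(N).
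\end{equation}
Define
\begin{equation}
\label{barriers}
\begin{aligned}
h^+ (x, y) & = \min \big\{ h (0, y) + x, \; h (N, y), \; h (x, 0), \; h (x, N) + N - y \big\}; \\
h^- (x, y) & = \max \big\{ h (0, y), \; h (N, y) - N + x, \; h (x, 0) - y, \; h (x, N) \big\}.
\end{aligned}
\end{equation}
Each of the eight terms is a height function that equals $h$ on one side of $Q$. Those in the first line are at least $h$, and those in the second are at most $h$. So $h^+$ and $h^-$ are height functions, and both equal $h$ on the perimeter of $Q$.

\subsection{Thinning and Truncation}

The continuous function $\varphi (\rho) / \rho$ is at least $t / s$ at $\rho = s$, and it equals $1 \le t / s$ at $\rho = 1$. So there is some $\rho \in [s, 1]$ such that
\begin{equation*}
(s, t) = \theta \big( \rho, \varphi (\rho) \big), \qquad \text{where } \theta = s / \rho \in (0, 1].
\end{equation*}
Let $K = \lceil \sqrt{N} \rceil$ and $L = \lfloor \theta K \rfloor$. Independently of $h$, sample an ensemble $\cF$ on $\Lambda_N$ from $\mu (\rho)$. Let $f$ be its height function, with $f (0, 0)$ chosen independently and uniformly from $\{ 0, \ldots, K - 1 \}$. Then each $f (z)$ is uniform modulo $K$.

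Define $\Phi : \Z \to \Z$ by
\begin{equation*}
\Phi (m) = L \lfloor m / K \rfloor + \min \{ L, \, m \bmod K \}.
\end{equation*}
The increment $\Phi (m + 1) - \Phi (m)$ is $1$ if $m \bmod K < L$, and is $0$ otherwise. So $\Phi \circ f$ is a height function; it keeps $L$ of every $K$ consecutive paths of $\cF$. Since $|\Phi (m) - \theta m| \le K + |m| / K$ and $|f| \le N + K$, the analog of \eqref{hflat} for $\mu (\rho)$ gives
\begin{equation}
\label{fflat}
\max_{z \in Q} \EE \big| \Phi ( f (z) ) - \ell (z) \big| = o(N).
\end{equation}
Finally, let $\cG$ be the ensemble with height function
\begin{equation}
\label{g}
g = \max \big\{ h^-, \, \min \{ \Phi \circ f, \, h^+ \} \big\}.
\end{equation}
On the perimeter of $Q$ we have $g = h$, so $\cG$ has the same boundary data as the sample from $\mu$.

Call a vertex $v \in \Lambda_N$ \emph{good} if the face $z = v - (1, 1)$ to its southwest satisfies
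\begin{equation}
\label{good}
h^- (z) + 2 \le \Phi ( f (z) ) \le h^+ (z) - 2 \qquad \text{and} \qquad f (z) \not\equiv 0, L \pmod K.
\end{equation}
Otherwise, call $v$ \emph{bad}.

\begin{lem}
\label{bad}
The expected number of bad vertices is $o(N^2)$.
\end{lem}

\begin{proof}
Fix $\varepsilon \in (0, 1/2)$, let $\delta = \varepsilon \min \{ s, t, 1 - s, 1 - t \} > 0$, and consider a face $z = (x, y)$ with $x, y \in [\varepsilon N, (1 - \varepsilon) N]$. If $h$ is replaced by $\ell$ in \eqref{barriers}, then the four terms in the first line exceed $\ell (z)$ by
\begin{equation*}
(1 - s) x, \qquad s (N - x), \qquad ty, \qquad (1 - t) (N - y),
\end{equation*}
and those in the second line fall short of $\ell (z)$ by $sx$, $(1 - s)(N - x)$, $(1 - t) y$, and $t (N - y)$. All eight numbers are at least $\delta N$.

For large $N$, the first condition in \eqref{good} therefore holds whenever $|\Phi (f(z)) - \ell (z)| \le \delta N / 3$ and $|h - \ell| \le \delta N / 3$ at the four faces appearing in \eqref{barriers}. By \eqref{hflat}, \eqref{fflat}, and Markov's inequality, this has probability $1 - o(1)$, uniformly in $z$. The second condition in \eqref{good} fails with probability at most $2 / K$. Hence the expected number of bad vertices is at most $\big( 4 \varepsilon + o(1) \big) N^2$, and $\varepsilon$ was arbitrary.
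\end{proof}

\subsection{Proof of Proposition \ref{bound}}

Order the vertices of $\Lambda_N$ row by row from the southwest. Let $\mathscr{S}_v$ be the $\sigma$-algebra generated by $h$, $f (0, 0)$, the entrance data of $\cF$, and the $\cF_u$ for $u$ preceding $v$. It determines $f$ on the southwest face of $v$, and so it determines whether $v$ is good. It also determines $\cG_u$ for each $u$ preceding $v$, because $g (z)$ depends only on $h$ and $f (z)$. Let $p_v$ be the conditional law of $\cG_v$ given $\mathscr{S}_v$.

\begin{lem}
\label{rule}
If $v$ is good, then $p_v (\alpha) = w (\alpha)$ for every vertex type $\alpha$ with $p_v (\alpha) > 0$.
\end{lem}

\begin{proof}
Let $z$ be the southwest face of $v$. The difference of two height functions changes by at most $1$ per step. So the first condition in \eqref{good} gives $g = \Phi \circ f$ on all four faces around $v$. On these faces, $f$ takes values in $\{ f(z) - 1, f(z), f(z) + 1 \}$. By the second condition in \eqref{good}, $\Phi$ is affine on this set, with slope $0$ or $1$ determined by $f (z)$.

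If the slope is $0$, then $\cG_v = (0, 0; 0, 0)$, which has weight $1$. If it is $1$, then $\cG_v = \cF_v$. Given $\mathscr{S}_v$, the inputs of $\cF_v$ are known and its outputs are sampled with probabilities $w$, by Lemma \ref{stationary}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
Let $Z$ be the partition function on $\Lambda_N$ for the boundary data of $h$. By the Gibbs property, the $\mu$-probability of any ensemble on $\Lambda_N$ is at most its weight divided by the partition function for its boundary data. Hence $F_N (\mu) \le - \EE [\log Z]$.

Since $\cG$ has the boundary data of $h$, we can bound $\log Z$ from below by applying \eqref{jensen} to $\cG$, conditionally on $h$. Together with the chain rule, this gives
\begin{align*}
\EE [\log Z] \ge H (\cG \mid h) + \EE \big[ \log w (\cG) \big] & \ge \sum_{v \in \Lambda_N} \Big( H (\cG_v \mid \mathscr{S}_v) + \EE \big[ \log w (\cG_v) \big] \Big) \\
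& = \sum_{v \in \Lambda_N} \EE \bigg[ \sum_{\alpha} p_v (\alpha) \log \frac{w (\alpha)}{p_v (\alpha)} \bigg].
\end{align*}
By Lemma \ref{rule}, the sum over $\alpha$ vanishes if $v$ is good. In all cases it is at least $\log \min_{\alpha} w (\alpha)$, a constant independent of $N$. Lemma \ref{bad} now gives $F_N (\mu) \le o(N^2)$.
\end{proof}

\end{document}
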